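# Every closed manifold of dimension at least three is a gradient Ricci almost soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed manifold of dimension at least three, every Riemannian metric is a $C^\alpha$ limit of smooth proper gradient Ricci almost solitons, for each $\alpha<1$. It is also a $C^\alpha$ limit of Ricci almost solitons that are not gradient for any choice of potential. So there is no topological obstruction to either kind, and Perelman's theorem that compact Ricci solitons are gradient fails for almost solitons on every such manifold. The exponent is sharp: almost solitons are nowhere dense in $C^1$.

## 1. Introduction

A *Ricci almost soliton*, introduced by Pigola, Rigoli, Rimoldi and Setti [15], is a metric $g$ satisfying
$$\operatorname{Ric}+\tfrac12\mathcal L_Xg=\lambda g$$
for some smooth vector field $X$ and smooth function $\lambda$. It is *gradient* if one can take $X=\nabla f$, and *proper* if $\lambda$ is not constant. The basic problems are to determine which manifolds carry such structures and whether the compact ones are gradient [15, 2, 7].

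**Previous results.** The known answers are mostly rigidity theorems.

- Complete Einstein gradient almost solitons are classified in [15].
- Barros, Batista and Ribeiro [2] proved that a nontrivial compact almost soliton of constant scalar curvature is a round sphere, and hence gradient.
- Calviño-Louzao, Fernández-López, García-Río and Vázquez-Lorenzo [7] proved that locally homogeneous proper gradient almost solitons have constant curvature. They also treated the non-gradient homogeneous case.
- Catino [8] and Borges, Horácio and dos Santos [4] obtained local warped product structures under conditions on the Weyl tensor.
- Brasil, Costa and Ribeiro [6] proved the Hitchin–Thorpe inequality under additional curvature hypotheses.

The compact proper examples I know of come from symmetric or warped product constructions, or from conformal changes of solitons [11]. I know of no earlier existence theorem for general manifolds, and of no compact example in dimension $n\ge3$ that admits no potential function.

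**New results.** Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge3$, $g_0$ is an arbitrary smooth metric on $M$, and $0<\alpha<1$.

**Theorem A.** *Let $\mu\neq-\frac1{n-2}$ be a constant. There are smooth solutions $(\tilde g,f,\lambda)$ of*
$$\operatorname{Ric}(\tilde g)+\operatorname{Hess}_{\tilde g}f-\mu\,df\otimes df=\lambda\tilde g,$$
*with $\lambda$ nonconstant, for which*
$$\|\tilde g-g_0\|_{C^\alpha}+\|f\|_{C^\alpha}+\|e^{-2f/(n-2)}\tilde g-g_0\|_{C^{1,\alpha}}$$
*is arbitrarily small. In particular, taking $\mu=0$, proper gradient Ricci almost solitons are $C^\alpha$-dense among smooth metrics.*

**Theorem B.** *The metric $g_0$ is a $C^\alpha$ limit of smooth Ricci almost solitons that are not gradient almost solitons for any pair $(f,\lambda)$.*

**Theorem C.** *Ricci almost solitons are nowhere dense among the smooth metrics on $M$ in the $C^1$ topology.*

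The examples in Theorem B are proper, because compact Ricci solitons are gradient [14]. By Theorem A, every exotic sphere carries a gradient almost soliton, and every finitely presented group is the fundamental group of a compact four-dimensional one. The Hitchin–Thorpe inequality fails for them, for instance on $T^4\#T^4$.

Theorem A also covers generalized $m$-quasi-Einstein metrics ($\mu=1/m$). The exceptional value of $\mu$ must be excluded: by (1) below, the equation then says that $\tilde g$ is conformally Einstein, which is impossible on $S^1\times S^2$. Nothing is claimed about constant $\lambda$.

**Method.** After a conformal change, it suffices to solve Einstein's equation with a scalar field whose potential may be chosen separately in different regions. We build the field from many small bumps, arranged in chains along the edges of a fine rigid framework. Each chain carries an adjustable tension. The tensions are chosen so that the averaged stress approximates the Einstein tensor of $g_0$. One application of Schauder's fixed point theorem then balances all forces and solves Einstein's equation exactly.

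Chains of bumps along balanced networks come from Ao, Musso, Pacard and Wei [1], following Kapouleas [10]. Producing an effective stress from small scales is the idea of backreaction in relativity; see [9]. Theorem B uses Nash's oscillations [13].

## 2. Einstein's equation with a weakly small source

Write $a\odot b=\frac12(a\otimes b+b\otimes a)$. Let $\operatorname{Def}_g$ be the symmetrized covariant derivative on vector fields or 1-forms, so that $\operatorname{Def}_gY=\frac12\mathcal L_Yg$. Let $G(g)$ be the Einstein tensor. A superscript $\circ$ denotes the trace-free part.

Suppose $\tilde g=e^{2\psi}g$ and $X$ is $\tilde g$-dual to $(n-2)d\psi+\xi$. The conformal change formulas give
$$\operatorname{Ric}(\tilde g)+\tfrac12\mathcal L_X\tilde g=\operatorname{Ric}(g)-(n-2)d\psi\otimes d\psi+\operatorname{Def}_g\xi-2d\psi\odot\xi+(\langle d\psi,\xi\rangle-\Delta_g\psi)g.\tag{1}$$

Metrics with no nonzero conformal Killing field are $C^\infty$-dense when $n\geq 3$ [3]. We may therefore assume that $g_0$ is such a metric. Ellipticity then gives
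$$\|Y\|_{H^1}\le C\|(\operatorname{Def}_gY)^\circ\|_{L^2}\tag{2}$$
for $g=g_0$, and hence for every $g$ that is $C^1$-close to $g_0$.

Let $\|\cdot\|_*$ be the norm of the Hölder–Zygmund space $C^{\alpha-1}$. Locally, its elements are sums of $C^\alpha$ tensors and their first derivatives. We use the following standard facts [16, 12].

- Multiplication by $C^{1,\alpha}$ functions is bounded on $C^{\alpha-1}$, and pseudodifferential operators act on the Hölder–Zygmund scale according to their order.
- The inclusion $L^\infty\subset C^{\alpha-1}$ is compact. Thus bounded weak-\* convergence in $L^\infty$ implies convergence in $\|\cdot\|_*$.
- The usual $W^{2,p}$ and Schauder regularity theorems hold for elliptic systems.

Let $W(g)=g^{ab}(\Gamma(g)_{ab}^c-\Gamma(g_0)_{ab}^c)\partial_c$ be the DeTurck vector field.

**Lemma 1.** *Fix a sign $\varsigma=\pm1$. For symmetric 2-tensors $E$ and 1-forms $b$ that are small in $C^{\alpha-1}$, there is a Lipschitz map $(E,b)\mapsto(g,S)\in C^{1,\alpha}\times C^\alpha$, sending $(0,0)$ to $(g_0,\varsigma G(g_0))$, such that*
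$$\varsigma\big(G(g)-\operatorname{Def}_gW(g)\big)=S+E,\qquad \operatorname{div}_gS=b.\tag{3}$$
*The operator $g\mapsto G(g)-\operatorname{Def}_gW(g)$ is elliptic.*

*Proof.* Changing the signs of $S,E,b$ reduces us to $\varsigma=1$. The map
$$\Psi(g,S)=(G(g)-\operatorname{Def}_gW(g)-S,\ \operatorname{div}_gS)$$
is smooth from a neighborhood of $(g_0,G(g_0))$ in $C^{1,\alpha}\times C^\alpha$ to $C^{\alpha-1}\times C^{\alpha-1}$. It vanishes at that point, where its derivative is
$$D\Psi(h,\sigma)=(Ph-\sigma,\ \operatorname{div}\sigma+Bh).$$
Here $P=G'-\operatorname{Def}\circ w$, $wh=\operatorname{div}h-\frac12d\operatorname{tr}h$, and $B$ has order one. The linearized Bianchi identity is $\operatorname{div}G'h+Bh=0$.

Suppose the symbol of $P$ at a nonzero covector annihilates $h$. Contracting with that covector shows that the symbol of $w$ annihilates $h$. Hence so do the symbols of $G'$ and $\operatorname{Ric}'$. Since $\operatorname{Ric}'-\operatorname{Def}\circ w$ has principal part $-\frac12\Delta$, we get $h=0$. This proves ellipticity, and the argument applies at any metric.

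If $\Pi$ is a parametrix of $P$, the first component of $D\Psi(\Pi E,P\Pi E-E)$ is $E$. It remains to reach data of the form $(0,b)$.

The operator $w^*Y=-\operatorname{Def}Y+\frac12(\operatorname{div}Y)g_0$ has injective symbol. Its kernel consists of Killing fields, so it is trivial. Thus $ww^*$ and $\operatorname{div}\operatorname{Def}$ are invertible. Put
$$h=-w^*(ww^*)^{-1}(\operatorname{div}\operatorname{Def})^{-1}b\in C^{2,\alpha}.$$
The Bianchi identity gives $D\Psi(h,Ph)=(0,b)$. So $D\Psi$ has a bounded right inverse, and the implicit function theorem applies. ∎

## 3. Proofs of Theorems B and C

*Proof of Theorem B.* Fix a smooth 1-form $\xi_0$ with $d\xi_0\ne0$. Choose a constant $\Lambda$ such that $A_0=G(g_0)+\operatorname{Def}_{g_0}\xi_0+\Lambda g_0$ is positive definite.

Every $A$ that is $C^0$-close to $A_0$ has a Nash decomposition
$$A=\sum_{j=1}^J a_j^2\,dy_j\otimes dy_j .$$
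Here the $y_j$ are fixed smooth functions. Each $a_j$ is a smooth function of $(x,A(x))$, supported in a fixed compact set on which $dy_j\neq0$. To see this, choose coordinates in which $A_0=\sum_a dx_a^2+\sum_{a<b}(dx_a+dx_b)^2$ at a given point. These squares form a basis, so nearby tensors have positive coefficients. Then patch with functions whose squares sum to one.

Let $\delta$ be small. For $\|E\|_*\le\delta$, take $(g,S)$ from Lemma 1 with $\varsigma=1$ and $b=0$. Set
$$\xi=\xi_0-W(g)^\flat,\qquad A=S+\operatorname{Def}_g\xi_0+\Lambda g.$$
These tensors are $O(\delta)$-close to $\xi_0$ and $A_0$ in $C^\alpha$. Fix a mollification $A\mapsto\bar A$ such that $\|\bar A-A\|_{C^0}+\|\bar A-A\|_*\le\delta/2$ for all $E$. Let $a_j$ be the coefficients of $\bar A$. They are bounded in every $C^l$, uniformly in $E$. Define
$$\psi=\sqrt{\tfrac2{n-2}}\sum_{j=1}^JN^{-j}a_j\sin(N^jy_j),\qquad E'=(n-2)d\psi\otimes d\psi+2d\psi\odot\xi-A .$$

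As $N\to\infty$, $d\psi$ stays bounded and $\psi\to0$ in $C^\alpha$. Integration by parts gives the weak-\* limits
$$d\psi\rightharpoonup0,\qquad (n-2)d\psi\otimes d\psi-\bar A\rightharpoonup0,$$
uniformly in $E$. Since $\xi$ ranges over a precompact subset of $C^0$, also $d\psi\odot\xi\rightharpoonup0$ uniformly. Thus $\|E'\|_*\le\delta$ for large $N$.

The map $E\mapsto E'$ is continuous and has image bounded in $L^\infty$. By Schauder's theorem it has a fixed point. There, (3) becomes
$$G(g)+\operatorname{Def}_g\xi-(n-2)d\psi\otimes d\psi-2d\psi\odot\xi=-\Lambda g.$$
This system is elliptic in $g$ and $\psi$ is smooth, so $g$ is smooth. By (1), $\tilde g=e^{2\psi}g$ is an almost soliton. It is arbitrarily $C^\alpha$-close to $g_0$ when $\delta$ is small and $N$ is large.

Suppose $\tilde g$ also had a potential $f$. Then $X-\tilde\nabla f$ would be conformal Killing for $\tilde g$, hence for $g$, and so would vanish by (2). This would make $\xi$ exact. But a form sufficiently $C^0$-close to $\xi_0$ is not closed. ∎

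*Proof of Theorem C.* By [3], every nonempty $C^1$-open set of smooth metrics contains a nonempty open set $\mathcal U$ on which (2) holds. We show that the almost solitons form a proper, relatively closed subset of $\mathcal U$. Write their equation as $\mathcal D_gX=-\operatorname{Ric}^\circ(g)$, where $\mathcal D_g=\operatorname{Def}_g^\circ$.

Let almost solitons $(g_j,X_j)$ satisfy $g_j\to g\in\mathcal U$ in $C^1$. Then $\operatorname{Ric}^\circ(g_j)\to\operatorname{Ric}^\circ(g)$ in $H^{-1}$, and $\mathcal D_{g_j}\to\mathcal D_g$ in norm as operators $L^2\to H^{-1}$. The operator $\mathcal D_g$ has the bounded left inverse $(\mathcal D_g^*\mathcal D_g)^{-1}\mathcal D_g^*$. Hence $X_j$ converges in $L^2$ to a solution for $g$, which is smooth by ellipticity. This proves closedness.

Now suppose that all metrics in $\mathcal U$ are almost solitons. Fix $g\in\mathcal U$ and a smooth, trace-free, divergence-free tensor $h$. By the same left inverse, the soliton field of $g+th$ depends smoothly on $t$. Differentiating at $t=0$ gives
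$$\tfrac12\Delta_Lh+\tfrac12\mathcal L_Xh+\operatorname{Def}\dot X=\dot\lambda g+\lambda h,$$
where the Lichnerowicz Laplacian $\Delta_L$ is $\nabla^*\nabla$ plus terms of order zero. Pairing with $h$ yields $\|\nabla h\|_{L^2}\le C\|h\|_{L^2}$, with $C$ independent of $h$. The space of such $h$ is infinite-dimensional for $n\ge3$ [5], so this contradicts Rellich's theorem. ∎

The rest of the paper proves Theorem A.

## 4. One bump

Let $K$ be the decaying fundamental solution of $1-\Delta$ on $\mathbb R^n$. Choose a nonzero, smooth, radially nonincreasing function $s_0\ge0$, constant near $0$ and supported in $\overline{B(0,1)}$. By the mean value property, we can normalize it so that
$$\int s_0v=v(0)\quad\text{whenever }(1-\Delta)v=0\text{ near }\overline{B(0,1)}.\tag{4}$$

Put $U=K*s_0$. Since $K$ is radially decreasing, reflection in the formula $\partial_1U=K*\partial_1s_0$ gives $U'(r)<0$ for $r>0$. Hence $s_0=\beta(U)$ for a smooth function $\beta$ vanishing on $(-\infty,U(1)]$.

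Let $Z$ be $\nabla U$ times a radial cutoff supported in $B(0,1)$, normalized so that $\int Z_a\partial_bU=\delta_{ab}$.

**Lemma 2.** *There is $\beta_*\in C_c^\infty((U(1),\infty))$ with the following property. For small $w\in C^1(\overline{B(0,2)})$, there are $\Phi\in C^1(\overline{B(0,2)})$, $a\in\mathbb R$ and $m\in\mathbb R^n$ such that*
$$\Phi=K*s+w,\qquad s=\beta(\Phi)+a\beta_*(\Phi)+m\cdot Z .$$
*The map $w\mapsto(\Phi,s,a,m)$ is Lipschitz in the $C^1$ norms and sends $0$ to $(U,s_0,0,0)$. Moreover $\Phi<U(1)$ and $s=0$ for $|z|\ge3/2$.*

*Proof.* The linearization in $\Phi$ is $\chi\mapsto\chi-K*(\beta'(U)\chi)$, a compact perturbation of the identity. Its kernel consists of restrictions of decaying solutions of $(1-\Delta-\beta'(U))\chi=0$.

Decompose into spherical harmonics. In degree one, $-U'$ is a positive solution, hence the ground state. So the kernel in degree one is spanned by the $\partial_aU$, and there is no kernel in higher degrees.

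The radial kernel has dimension at most one. If $\chi_0\ne0$ spans it, then $\chi_0$ does not vanish identically on $1/2<r<1$, and we choose $\beta_*$ with $\int\beta_*(U)\chi_0\ne0$. Otherwise take $\beta_*=0$.

By the Fredholm alternative, $K*\zeta$ is in the range exactly when $\int\zeta\chi=0$ for all $\chi$ in the kernel. The linearization in $(\Phi,a,m)$ is therefore onto, with finite-dimensional kernel. Apply the implicit function theorem. ∎

The term involving $a$ is harmless, because it is a function of $\Phi$. Our task will be to make all the multipliers $m$ vanish.

## 5. A framework carrying the stress $S$

### Conventions

We choose $\delta$ small, then $L$ large, then $\varepsilon$ small. Constants $c,C>0$ are independent of all three. Let $\varsigma$ be the sign of $1+(n-2)\mu$. For $\|E\|_*,\|b\|_*\le\delta$, take $(g,S)$ from Lemma 1.

All estimates are uniform in $E,b$ and in the further parameters introduced below. For fixed $\delta,L,\varepsilon$, all combinatorial choices are independent of these parameters. The other objects are given by formulas that depend continuously on them.

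Put $\hat g=\varepsilon^{-2}g$. For any symmetric 2-tensor $k$ put $\hat k=\varepsilon^{-2}k$, so that $|\hat k|_{\hat g}=|k|_g$. Distances between points of $M$ refer to $\varepsilon^{-2}g_0$.

Set $\varrho=|\log\varepsilon|^2$. A quantity is *negligible*, written $\mathrm{neg}$, if it is at most
$$C(L)\,\varepsilon^{1+\alpha}|\log\varepsilon|^C.$$
Multiplication by powers of $\varrho$ preserves this class, and $\mathrm{neg}=o(\varepsilon)$.

About a point $v$, compose normal coordinates of $\varepsilon^{-2}g_0$ with a quadratic polynomial map, depending continuously on $g$, to obtain a chart $x_v$ in which $\hat g_{ab}(0)=\delta_{ab}$ and $\partial\hat g(0)=0$. Since $g$ is bounded in $C^{1,\alpha}$,
$$|\hat g_{ab}-\delta_{ab}|+|\partial\hat g|=\mathrm{neg}\qquad\text{on }|x_v|\le100\varrho.\tag{5}$$
By the transformation law of the Christoffel symbols, transition maps between nearby charts are Euclidean motions up to errors negligible in $C^2$. A *rigid field* in a chart means a Euclidean Killing field.

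### The graph

Put $D_0=10(n+2)$ and $D=4D_0$. There is a finite set $V\subset M$ of *vertices* that is $1$-separated, $4$-dense, and in general position in the following sense:

> In any set of at most $n+1$ vertices with diameter at most $3D$, each vertex is at distance at least $c$ from the affine span of the others, in any of their charts.

To construct $V$, start with a maximal $3$-separated set. Move its points one at a time, each by less than $1$. At each step avoid the $\theta$-neighborhoods of all affine spans of at most $n$ previously placed points within distance $4D$. There are boundedly many such spans, so this is possible for a fixed small $\theta$. The resulting simplices have volume bounded below, which gives the claim.

Join two vertices by an *edge* if their distance is at most $D$, and orient each edge. Every ball of radius $D_0$ contains at least $n+2$ vertices. For each $v$, fix a simplex $\Sigma_v$ consisting of $v$ and $n$ other vertices within distance $D_0$.

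A *displacement* is a family $u=(u_v)_{v\in V}$ with $u_v\in T_vM$. For an edge $e=(v,v')$, use the chart $x_v$ to define its length, direction and strain:
$$\ell_e=|x_v(v')|,\qquad \nu_e=x_v(v')/\ell_e,\qquad D_eu=\nu_e\cdot(u_{v'}-u_v).$$
Let $A_vu=u_v+\Omega_vx+\sigma_vx$ be the affine field in the chart $x_v$ that agrees with $u$ on $\Sigma_v$, with $\Omega_v$ skew and $\sigma_v$ symmetric. Its rigid part is $Y_vu=u_v+\Omega_vx$.

Fix a smooth partition of unity $\{\chi_v\}$ with bounded gradients. We require that $\chi_v=1$ within distance $1/4$ of $v$ and $\chi_v=0$ beyond distance $5$. Put
$$Iu=\sum_v\chi_vA_vu .$$

We write $\mathrm{neg}(u)$ for an expression linear in $u$ in which each $u_v$ has a negligible coefficient. In local formulas, it involves only vertices within distance $20\varrho$.

**Lemma 3.** *(a) If $v,v'$ are at distance $d\le\varrho$, then on $|x_v|\le10\varrho$,*
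$$Y_vu-Y_{v'}u=\sum_e(D_eu)\,V_e^{vv'}+\mathrm{neg}(u).$$
*Each $V_e^{vv'}$ is a rigid field with coefficients at most $C(1+d)^2$. It vanishes unless $e$ is within distance $d+C$ of $v$.*

*(b) There are continuous tensors $B_e$, bounded by $C$ and supported within distance $C$ of $e$, such that*
$$\operatorname{Def}_{\hat g}(Iu)=\sum_e(D_eu)B_e+\mathrm{neg}(u).$$

*Proof.* First suppose $d\le12$. Any two points of $P=\Sigma_v\cup\Sigma_{v'}$ are joined by an edge. Up to $\mathrm{neg}(u)$, we may compute in the Euclidean chart $x_v$.

The strains on $\Sigma_v$ determine $\sigma_v$, with a uniform bound by general position. So $u-Y_vu$ is bounded on $\Sigma_v$ by the strains. At any other point of $P$, it is then bounded using the strains of the $n+1$ edges to $\Sigma_v$.

Thus the Euclidean strain map on $P$ has exactly the rigid displacements as its kernel. Its pseudoinverse is uniformly bounded, and is continuous because the rank is constant. The quantities $\sigma_v$, $A_vu-A_{v'}u$ and $Y_vu-Y_{v'}u$ vanish on rigid displacements. They are therefore bounded linear combinations of strains.

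For (a), join $v$ to $v'$ by at most $d+1$ such steps, following a geodesic, and add. For (b), use (5) and
$$\operatorname{Def}(Iu)=\sum_v\chi_v\operatorname{Def}(A_vu)+\sum_{v,v'}\chi_{v'}\,d\chi_v\odot(A_vu-A_{v'}u)^\flat .\qquad∎$$

For a fixed smooth symmetric tensor $k$ on $M$, put $k_e=\ell_e\hat k(\nu_e,\nu_e)$, evaluated at the initial vertex of $e$. The symbol $o(1)$ refers to $\varepsilon\to0$ with $k$ and $L$ fixed.

**Lemma 4.** *There are numbers $t_e^0$ with $2\le|t^0_e|\le C$ such that*
$$\sum_et_e^0D_eu=\int\langle\hat S,\operatorname{Def}_{\hat g}Iu\rangle\,dV_{\hat g}+\mathrm{neg}(u),\tag{6}$$
$$\varepsilon^n\sum_et_e^0k_e=\int\langle S,k\rangle\,dV_g+o(1).\tag{7}$$

*Proof.* The numbers $\int\langle\hat S,B_e\rangle dV_{\hat g}$ are bounded and satisfy (6). Apply Lemma 3(b) near $v$ to the displacement given by the linear field $\hat k(v)x_v$. This gives $\sum_ek_eB_e=\hat k+o(1)$ uniformly, and (7) follows.

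To keep the numbers away from zero, we add self-stresses. Extend each edge to a set of $n+2$ mutually joined vertices, by adding $n$ vertices within distance $D_0$ of its midpoint. In the chart of one of them, take a unit vector $(\theta_a)$ with $\sum\theta_a=0$ and $\sum\theta_ax_a=0$. General position gives $|\theta_a|\ge c$.

Put $\omega_{ab}=\theta_a\theta_b|x_a-x_b|$. For all $u$,
$$\sum_{a<b}\theta_a\theta_b(x_a-x_b)\cdot(u_a-u_b)=0.$$
Hence adding bounded multiples of these weights preserves (6) and (7).

Color the chosen sets with boundedly many colors $1,2,\dots$, so that sets sharing an edge have different colors. Add $\Theta^j\omega$ for each set of color $j$. For a large constant $\Theta$, the highest color at each edge dominates all other terms, and $|t_e^0|\ge2$. ∎

## 6. Chains of bumps

Let $K_L(x)=L^{n-2}K(Lx)$, the fundamental solution of $L^2-\Delta$, and let $\kappa(r)=-K_L'(r)$. We use these standard properties:

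- $\kappa$ is a decreasing bijection of $(0,\infty)$, and $-\kappa'/\kappa\ge(n-1)/r$.
- $\log\kappa(r)=-Lr+O(\log L)$ on compact subsets of $(0,\infty)$.
- $|\nabla^lK_L|\le L^Ce^{-Lr}$ for $r\ge c$ and $l\le3$.

### Sites and charges

Fix a small $r_0>0$ and then a large odd integer $N$. Put a ball of radius $r_0$ at each vertex. Fill the remainder of each edge with $N$ consecutively tangent balls of radius $r_e=(\ell_e-2r_0)/2N$. Consecutive balls on an edge, including the end balls, are called *linked*.

General position gives uniform lower bounds for the distance between disjoint edges, the distance from a vertex to an edge not containing it, and the angle between edges at a common vertex. The first bound uses $n\ge3$. We can therefore choose the constants $r_0,N$ so that *unlinked balls are at distance at least $c$ from each other*.

Let $t_e=t_e^0-\tau_e$, where $|\tau_e|\le1$. Give every vertex the charge $Q=e^{r_0L}$. For each edge $e=(v,v')$, solve
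$$Qq\,\kappa(d_1)=q^2\kappa(d_2)=|t_e|,\qquad 2d_1+(N-1)d_2=\ell_e .$$
As $q$ increases from $0$ to $\infty$, so do $d_1$ and $d_2$. There is thus a unique solution, and
$$\log q=r_eL+O(\log L),\quad d_1=r_0+r_e+O(\tfrac{\log L}L),\quad d_2=2r_e+O(\tfrac{\log L}L).$$

In the chart $x_v$, place $N$ points along $e$ with successive gaps $d_1,d_2,\dots,d_2,d_1$. They lie within $O(\log L/L)$ of the centers of the balls above. Give them the charges $q,\dots,q$ if $t_e<0$, and $-q,q,\dots,-q$ if $t_e>0$.

The vertices and these chain points are the *sites*. Site $i$ has a charge $q_i$ and an *owner* $v(i)$. A vertex owns itself, and a chain point is owned by the initial vertex of its edge. Let $p_i^0$ be the position of site $i$. Every link on $e$ satisfies
$$-q_iq_j\,\kappa(|p_i^0-p_j^0|)=t_e.\tag{8}$$

We let the chain points move to $p_i=p_i^0+y_i$ in their owners' charts, with $|y_i|\le1/L$. The vertices stay fixed. Let $\mathbb B_i$ be the ball of radius $2/L$ about $p_i$ in its owner's chart. These balls are disjoint.

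Call two sites *near* if their owners are within distance $\varrho$. For distinct near sites put
$$J_{ij}=|q_iq_j|\sup\{|\nabla^lK_L(x-x')|:x\in \mathbb B_i,\ x'\in \mathbb B_j,\ l\le3\}.$$
By the packing property, $J_{ij}\le L^C$ for linked sites, and $J_{ij}\le L^Ce^{-cL|p_i-p_j|}$ otherwise. Hence there is a constant $\gamma>0$ such that, for $\eta=e^{-\gamma L}$ and $L$ large,
$$q_i^{-2}\le\eta^3,\qquad \sum_{j\ne i\text{ near, unlinked}}(1+|p_i-p_j|)^{n+10}J_{ij}\le\eta^3.\tag{9}$$

Our parameter space is the closed convex set
$$\mathcal P=\{(E,b,y,\tau):\ \|E\|_*,\|b\|_*\le\delta,\quad |y_i|\le\eta,\quad |\tau_e|\le\eta^{1/2}\}.$$

Let $y_e\in\mathbb R^{nN}$ collect the $y_i$ on $e$, and put $\mathcal E_e(y_e)=\sum_{\text{links on }e}q_iq_jK_L(p_i-p_j)$. By (8), $0$ is a critical point. The Hessian $\mathcal H_e$ there is the quadratic form
$$t_e\sum_{\text{links}}\Big(\frac{\kappa'(d)}{\kappa(d)}|(y_i-y_j)^\parallel|^2+\frac1d|(y_i-y_j)^\perp|^2\Big),$$
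where $d$ is the length of the link. The endpoints are fixed, so the parallel and perpendicular blocks are each uniformly definite. Thus
$$\|\mathcal H_e^{-1}\|\le C,\qquad \nabla\mathcal E_e(y_e)=\mathcal H_ey_e+O(L^C\eta^2).\tag{10}$$

### The field

On $\mathbb B_i$ use the coordinate $z=L(x-p_i)$. Given $C^1$ functions $s_i$ supported in $|z|\le3/2$, put
$$\rho_i=q_iL^ns_i(z),\qquad\varphi_i=(L^2-\Delta_{\hat g})^{-1}\rho_i,\qquad\varphi=\sum_i\varphi_i .$$
For $\|s_i\|_{C^1}\le C$ we have
$$|\varphi_i|+|d\varphi_i|_{\hat g}\le C(L)e^{-\operatorname{dist}(\cdot,p_i)},\qquad \varphi_i=K_L*\rho_i+\mathrm{neg}\ \text{ in }C^1.\tag{11}$$
The second statement holds on $|x_v|\le10\varrho$, in the chart of any vertex $v$ within distance $\varrho$ of $v(i)$.

For the first statement, use the barrier $e^{-\tilde d}$, where $\tilde d$ is the distance function mollified at scale one. It satisfies $(L^2-\Delta_{\hat g})e^{-\tilde d}\ge e^{-\tilde d}$ for large $L$. For the second, cut off $K_L*\rho_i$ between radii $20\varrho$ and $30\varrho$. By (5), applying $L^2-\Delta_{\hat g}$ to the result gives $\rho_i+\mathrm{neg}$ in the supremum norm. In both cases the maximum principle and interior gradient estimates finish the argument. In particular, the total effect on $\mathbb B_i$ of the sites that are not near $i$ is negligible.

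Now take functions $w_i$ with $\|w_i\|_{C^1}\le\eta^2$, and let $(\Phi_i,s_i,a_i,m_i)$ be given by Lemma 2. Define
$$w_i'(z)=\frac{\varphi(p_i+z/L)}{q_iL^{n-2}}-(K*s_i)(z).$$
By (9) and (11), the linear map $(s_i)\mapsto(w_i')$ has norm at most $L^C\eta^3+\mathrm{neg}$, for the supremum of the $C^1$ norms. So $(w_i)\mapsto(w_i')$ is a uniform contraction of the ball of radius $\eta^2$.

From now on we use its fixed point, which depends continuously on the parameters. On $\mathbb B_i$ it satisfies
$$\varphi=q_iL^{n-2}\Phi_i(z),\qquad \rho_i=H_i'(\varphi)+q_iL^n\,m_i\cdot Z(z).\tag{12}$$
Here $H_i$ is the smooth function with $H_i(0)=0$ and
$$H_i'(t)=q_iL^n(\beta+a_i\beta_*)\big(t/(q_iL^{n-2})\big).$$
The function $H_i(\varphi)$ vanishes near $\partial\mathbb B_i$, and we extend it by zero. Also $\Phi_i-U$ and $s_i-s_0$ are $O(\eta^2)$ in $C^1$.

Define the stress tensor
$$\hat T=d\varphi\otimes d\varphi-\tfrac12(|d\varphi|_{\hat g}^2+L^2\varphi^2)\hat g+\sum_iH_i(\varphi)\hat g,\qquad T=\varepsilon^2\hat T.$$
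Then $|T|_g\le C(L)$, and
$$\operatorname{div}_gT=\operatorname{div}_{\hat g}\hat T=-\sum_iq_iL^n(m_i\cdot Z)\,d\varphi.\tag{13}$$

### Forces

Using Lebesgue measure in the chart of $v(i)$, define
$$F_{ij}(Y)=\int\rho_i\,Y(\varphi_j)\,dx,\qquad F_i=\sum_jF_{ij}.$$
Write $|Y|_i=\sup_{\mathbb B_i}|Y|$. If $Y$ is rigid in this chart, then $\int Y(H_i(\varphi))dx=0$. Rotations about $p_i$ annihilate $U$, so (12) gives
$$F_i(Y)=q_i^2L^{n-1}\big(m_i\cdot Y(p_i)+O(\eta^2)|m_i||Y|_i\big).\tag{14}$$
This formula has no additive error term.

Let $i,j$ be near. Let $Y$ be rigid in the chart of either owner, with coefficients bounded by a power of $\varrho$. By (11), and because convolution with $K_L$ is symmetric and commutes with Euclidean motions,
$$F_{ij}(Y)+F_{ji}(Y)=\mathrm{neg},\qquad F_{ii}(Y)=\mathrm{neg}.\tag{15}$$
For $i\neq j$ we also have
$$F_{ij}(Y)=\begin{cases}O(J_{ij})|Y|_i+\mathrm{neg}&\text{if unlinked},\\ q_iq_j\,Y(p_i)\cdot\nabla K_L(p_i-p_j)+O(L^C\eta^2)|Y|_i+\mathrm{neg}&\text{if linked}.\end{cases}\tag{16}$$
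For the second line, replace $s_i,s_j$ by $s_0$ and apply (4) twice. This is valid because $Y\cdot\nabla K_L(\cdot-p_j)$ is annihilated by $L^2-\Delta$ near $\mathbb B_i$.

Taking $Y$ constant in (14) and (16) yields
$$q_i^2|m_i|\le L^C.\tag{17}$$

## 7. Proof of Theorem A

We need two facts about the field. First, the forces can be expressed through edge tensions up to an error $o(\varepsilon)$. Second, $T$ is weakly close to $S$.

For a displacement $u$, put $\mathcal F(u)=\sum_iF_i(Y_{v(i)}u)$.

**Lemma 5.** *There are continuous functions $\tau_e'\in\mathbb R$ and $R_v\in\mathbb R^n$ on $\mathcal P$, with $|\tau'_e|\le L^C\eta$ and $R_v=\mathrm{neg}$, such that*
$$\mathcal F(u)=\int\langle\hat S,\operatorname{Def}_{\hat g}Iu\rangle\,dV_{\hat g}+\sum_e(\tau_e'-\tau_e)D_eu+\sum_vR_v\cdot u_v.\tag{18}$$

*Proof.* By (15),
$$\mathcal F(u)=\sum_{\{i,j\}\text{ near}}F_{ij}(Y_{v(i)}u-Y_{v(j)}u)+\mathrm{neg}(u),$$
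where each pair is taken in one fixed order.

On an edge $e=(v,v')$, only the last link has two different owners. Let $i$ be its chain point and let $j=v'$. By (8) and (16), for rigid $Y$,
$$F_{ij}(Y)=-t_e\,\nu_e\cdot Y(p_i^0)+F'_{ij}(Y),\qquad |F'_{ij}(Y)|\le L^C\eta|Y|_i.$$
The component $\nu_e\cdot Y$ of a rigid field is constant along $e$. So the first term contributes $t_eD_eu+\mathrm{neg}(u)$.

Apply Lemma 3(a) to all the terms $F'_{ij}$ and to all unlinked pairs. Define $\tau_e'$ as the total coefficient of $D_eu$ so obtained. Boundedly many $F'_{ij}$ contribute to it, each at most $L^C\eta$.

An unlinked pair with $i$ at distance $r$ from $e$ contributes only if $|p_i-p_j|\ge cr-C$. By (9), these contributions total at most $C\eta^3(1+r)^{-n-8}+\mathrm{neg}$ for each $i$. Summing over $i$ gives $|\tau_e'|\le L^C\eta$.

Thus $\mathcal F(u)=\sum_e(t_e+\tau_e')D_eu+\mathrm{neg}(u)$. Use (6), and define the $R_v$ as the coefficients of the remainder. ∎

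**Lemma 6.** *For $L$ large and then $\varepsilon$ small, $\|T-S\|_*\le\delta$ throughout $\mathcal P$.*

*Proof.* Fix a smooth symmetric tensor $k$. Write
$$\hat T=\sum_{i,j}T_{ij}+\sum_iH_i(\varphi)\hat g,\qquad T_{ij}=d\varphi_i\odot d\varphi_j-\tfrac12(\langle d\varphi_i,d\varphi_j\rangle+L^2\varphi_i\varphi_j)\hat g .$$
We compute $\int\langle\hat T,\hat k\rangle dV_{\hat g}$ with an error $o(1)$ per site. By (11), we may discard the pairs that are not near. For a near pair, we may compute in Euclidean space with $\hat k$ frozen, at a cost of $C(L)\varepsilon|\log\varepsilon|^C$.

In Euclidean space, $2\operatorname{div}T_{ij}=-\rho_i\,d\varphi_j-\rho_j\,d\varphi_i$. Test this against the field $\hat kx$ and use (15) for constant fields:
$$2\int\langle T_{ij},\hat k\rangle=F_{ij}(\hat k(x-p_i))+F_{ji}(\hat k(x-p_j))+F_{ij}(\hat k(p_i-p_j)).$$
Up to the stated error, $\int\langle\hat T,\hat k\rangle dV_{\hat g}$ is therefore
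$$\sum_i\Big[F_i(\hat k(x-p_i))+\operatorname{tr}\hat k\int H_i(\varphi)\,dx\Big]+\sum_{\{i,j\}\text{ near}}F_{ij}(\hat k(p_i-p_j)).$$

By (12) and integration by parts, the bracket equals
$$q_i^2L^{n-2}\int(m_i\cdot Z)(\hat kz\cdot\nabla\Phi_i)\,dz.$$
With $U$ in place of $\Phi_i$, the integrand is odd. By (17), the bracket is thus $O(L^C\eta^2)|\hat k(p_i)|$.

In the second sum, (8) and (16) show that the links on $e$ contribute $t_ek_e$, with error $O(L^C\eta)|\hat k|$. By (9), the unlinked pairs contribute $O(\eta^3)|\hat k|$ per site.

Multiply by $\varepsilon^n$, and use (7) and $|\tau_e|\le\eta^{1/2}$. For large $L$ we obtain
$$\Big|\int\langle T-S,k\rangle\,dV_g\Big|\le C\eta^{1/2}\|k\|_{L^1}+o(1).$$

Now fix $L$ and take any sequence $\varepsilon\to0$, with any parameters. The tensors $T-S$ are bounded in $L^\infty$. Along a subsequence, $g$ converges uniformly, and $T-S$ converges both weak-\* and in $\|\cdot\|_*$. By the last inequality, its limit has $L^\infty$ norm at most $C\eta^{1/2}$. Hence
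$$\limsup_{\varepsilon\to0}\ \sup_{\mathcal P}\|T-S\|_*\le C\eta^{1/2},$$
which is less than $\delta$ for large $L$. ∎

### The fixed point

Choose a smooth radial function $\zeta$ of integral one, supported in $|x|<1/8$. Define a map $(E,b,y,\tau)\mapsto(E',b',y',\tau')$ on $\mathcal P$ by taking $\tau'$ from Lemma 5 and
$$E'=T-S,\qquad b'=\sum_v\frac{\zeta(x_v)}{\sqrt{\det\hat g}}\;R_v\cdot dx_v,\qquad y'_e=y_e-\mathcal H_e^{-1}\mathbf F_e .$$
Here $\mathbf F_e\in\mathbb R^{nN}$ collects the numbers $F_i(\partial_a)$ for the chain points of $e$.

This map sends $\mathcal P$ into itself:

- $\|E'\|_*\le\delta$ by Lemma 6.
- $|b'|_g=\varepsilon^{-1}|b'|_{\hat g}=\varepsilon^{-1}\mathrm{neg}\to0$.
- By (9), (10) and (16), $\mathbf F_e=\mathcal H_ey_e+O(L^C\eta^2)$. So $|y'_e|\le L^C\eta^2\le\eta$.
- $|\tau_e'|\le L^C\eta\le\eta^{1/2}$.

The map is continuous. Its image is precompact, since $E'$ and $b'$ are bounded in $L^\infty$ and the other variables are finite-dimensional. By Schauder's theorem it has a fixed point, at which we now work.

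### The multipliers vanish

We have $\mathbf F_e=0$, so (14) gives $m_i=0$ at every chain point.

On the support of $\zeta(x_v)$, the field $Iu=A_vu$ is affine. Since $\zeta$ is radial,
$$\int b'(Iu)\,dV_{\hat g}=\sum_vR_v\cdot u_v.$$
We also have $\operatorname{div}_{\hat g}\hat S=b=b'$ and $\tau=\tau'$. Integration by parts in (18) gives $\mathcal F(u)=0$ for every $u$.

Choose a vertex $v$ at which $|m_v|$ is maximal. Take $u_v=m_v$ and $u_{v'}=0$ for $v'\neq v$. Only boundedly many fields $Y_{v'}u$ are nonzero, and each takes the value $u_{v'}$ at $v'$. All vertices have the same charge $Q$, so (14) gives
$$0=\mathcal F(u)=Q^2L^{n-1}(1+O(\eta^2))|m_v|^2.$$
Thus every $m_i$ vanishes, and $\operatorname{div}_gT=0$ by (13).

### Einstein's equation

Since $E=T-S$, equation (3) reads
$$G(g)-\operatorname{Def}_gW=\varsigma T.$$
By elliptic regularity, $g\in W^{2,p}$ for all finite $p$. The Bianchi identity therefore holds weakly. Pairing the equation with $\operatorname{Def}_gW$ gives $\int|\operatorname{Def}_gW|^2=0$. By (2), $W=0$.

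The pair $(g,\varphi)$ solves the elliptic system above together with $(L^2-\Delta_{\hat g})\varphi=\sum_iH_i'(\varphi)$. Near each point of $M$ the nonlinearities are smooth functions of $\varphi$. Bootstrapping shows that $g$ and $\varphi$ are smooth.

We now have $G(g)=\varsigma T$. Put
$$\psi=\frac{\varepsilon\varphi}{\sqrt{(n-2)\,|1+(n-2)\mu|}},\qquad \tilde g=e^{2\psi}g,\qquad f=(n-2)\psi .$$
The trace-free part of Einstein's equation says that
$$\operatorname{Ric}(g)-(n-2)(1+(n-2)\mu)\,d\psi\otimes d\psi$$
is a multiple of $g$. By (1) with $\xi=0$, there is a smooth function $\lambda$ such that
$$\operatorname{Ric}(\tilde g)+\operatorname{Hess}_{\tilde g}f-\mu\,df\otimes df=\lambda\tilde g .$$

On the annulus $3/2<|z|<2$ in any $\mathbb B_i$, all the sources and all the $H_j(\varphi)$ vanish. There, Einstein's equation and (1) give
$$\lambda=(L/\varepsilon)^2e^{-2\psi}\big((1+(n-2)\mu)\psi^2-\psi\big).$$
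The function $\psi$ is nonconstant on this connected set, because $\Phi_i$ is $C^1$-close to $U$. So $\lambda$ is nonconstant.

Finally, $\|g-g_0\|_{C^{1,\alpha}}\le C\delta$ by Lemma 1. By (11), $|\psi|\le C(L)\varepsilon$ and $|d\psi|_g\le C(L)$, so $\|\psi\|_{C^\alpha}\le C(L)\varepsilon^{1-\alpha}$. Both bounds can be made arbitrarily small. This proves Theorem A. ∎
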